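\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\IP}{\mathbb P}
\newcommand{\IE}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\re}{\mathrm e}
\newcommand{\ud}{\mathrm d}
\newcommand{\bU}{\overline U}

\title{Uniqueness and non-uniqueness of stationary laws\\ for infinite Kelly networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

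\begin{document}
\maketitle

\begin{abstract}
We study open queueing networks with infinitely many stations. Customers follow fixed routes of bounded length, and each station serves them in order of arrival, at an exponential rate that does not depend on the route. When the loads are below~$1$, Kelly's product form is a stationary law. We show that whether it is the only one depends on the geometry of the network. On networks of polynomial growth of degree~$d$, such as $\Z^d$, it is the only stationary law whose queue lengths have a uniformly bounded moment of some order $p>d$; no symmetry, acyclicity or light traffic is assumed. On free groups there are homogeneous, acyclic networks, of bounded degree and arbitrarily small load, that have a time-periodic evolution and a second stationary law with uniformly exponential tails.
\end{abstract}

\medskip
\noindent{\em Key words:} Kelly network, first-in first-out, infinite queueing network, product form, invariant measures, relative entropy, periodic evolution.

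\medskip
\noindent{\em AMS Subject Classification:} 60K25 (Primary), 60K35, 82C22, 90B22 (Secondary).

\section{Introduction and main results}

\subsection{Definition of the model}
\label{sec:model}

Kelly networks~\cite{kelly75,bcmp} are the basic solvable model of a system in which several streams of customers share first-in, first-out servers. A finite Kelly network with loads below~$1$ has a unique stationary law, under which the queues are independent. The same product measure is stationary when there are infinitely many stations, but uniqueness is then no longer automatic: the question is whether a disturbance arbitrarily far away can have a lasting effect on a given queue. This is the question we address.

Let $V$ be a countable set of \emph{stations}. A \emph{route} is a finite sequence $r=(r_1,\dots,r_{|r|})$ of distinct stations, and we are given a countable collection of routes. Customers of route~$r$ enter at~$r_1$ according to a Poisson process of rate~$\lambda_r$. Station~$v$ has a Poisson \emph{clock} of rate~$\sigma_v$. At each ring, the customer at the head of the queue at~$v$, if there is one, moves to the tail of the queue at the next station on its route, or leaves the network if $v$ was its last station. All these Poisson processes are independent. The \emph{load} of~$v$ is $\rho_v:=\sigma_v^{-1}\sum_{r\ni v}\lambda_r$. We assume the following throughout.

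\begin{description}
\item[(A$_0$)] Every route has at most $h<\infty$ stations, and every station lies on at most $\Delta<\infty$ routes.
\item[(A$_1$)] There are constants $\lambda_*,\sigma_*,\sigma^*\in(0,\infty)$ with $\lambda_r\geq\lambda_*$ and $\sigma_*\leq\sigma_v\leq\sigma^*$ for all $r$ and~$v$. Moreover, $\sup_v\rho_v<1$.
\end{description}

The state $\eta_v$ of station~$v$ is the finite word that lists the routes of its customers from head to tail, and $Q_v$ is the length of this word. Configurations $\eta=(\eta_v)_{v\in V}$ carry the product of the discrete topologies. Define
\begin{equation}
\label{eq:pi}
\pi:=\bigotimes_{v\in V}\pi_v,\quad\text{where}\quad \pi_v(w_1\cdots w_n):=(1-\rho_v)\prod_{i=1}^n\frac{\lambda_{w_i}}{\sigma_v}
\end{equation}
for routes $w_1,\dots,w_n$ through~$v$. Kelly's theorem~\cite[\S3.1]{kelly79} says that $\pi$ is stationary when there are finitely many stations and routes.

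\begin{proposition}[Existence and product form]
\label{prop:existence}
Suppose that \textup{(A$_0$)} and \textup{(A$_1$)} hold. From any initial configuration, the rules above define a Markov process. Its semigroup $(\cP_t)_{t\geq0}$ maps bounded continuous functions to continuous functions, and $\pi\cP_t=\pi$ for all~$t$.
\end{proposition}

We make $V$ into a graph by joining stations that are consecutive on some route. For $\Lambda\subseteq V$, write $\Lambda^n$ for the set of stations within distance~$n$ of~$\Lambda$.

\subsection{Uniqueness, non-uniqueness, and examples}
\label{sec:results}

Our first result concerns networks that do not grow too quickly.

\begin{theorem}[Uniqueness]
\label{thm:unique}
Suppose that \textup{(A$_0$)} and \textup{(A$_1$)} hold, and let $\mu$ be a stationary law. Suppose that one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item For some $p>d\geq1$, we have $|\{v\}^n|=O(n^d)$ for each $v$, and $\sup_v\int Q_v^p\,\ud\mu<\infty$.
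\item We have $\log|\{v\}^n|=o(\sqrt n)$ for each $v$, and $\sup_v\int \re^{cQ_v}\,\ud\mu<\infty$ for some $c>0$.
\end{enumerate}
Then $\mu=\pi$.
\end{theorem}

\begin{example}[Lattice networks]
Take $V=\Z^d$, and any routes made of steps of bounded length for which (A$_0$) and (A$_1$) hold. The routes and rates may vary from place to place, and the routes may form directed cycles. Then $\pi$ is the only stationary law, translation invariant or not, with a uniformly bounded moment of some order $p>d$.
\end{example}

Some restriction on the geometry is necessary, even for homogeneous networks at small load.

\begin{definition}[Free-group network]
\label{def:free}
Let $k\geq1$, $h\geq2$ and $\rho\in(0,1)$. The stations of $\cN(k,h,\rho)$ are the elements of the free group on generators $g_{i,j}$, $1\leq i\leq k$, $1\leq j<h$; the identity is denoted by~$o$. All service rates are~$1$. For each station $x$ and each~$i$ there is a route
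\[
(x,\ xg_{i,1},\ xg_{i,1}g_{i,2},\ \dots,\ xg_{i,1}\cdots g_{i,h-1}),
\]
with arrival rate $\lambda:=\rho/(kh)$.
\end{definition}

This network is invariant under the group. Each station lies on $kh$ routes, occupying each position on exactly $k$ of them. Thus every load equals~$\rho$, hypotheses (A$_0$) and (A$_1$) hold, and each queue has mean $\rho/(1-\rho)$ under~$\pi$.

\begin{theorem}[Non-uniqueness and periodic evolution]
\label{thm:nonunique}
Let $0<\rho\leq1/10$ and $h=50\lceil3/\rho\rceil$. For every sufficiently large~$T$ there exists $k_0$ such that, for all $k\geq k_0$, the network $\cN(k,h,\rho)$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item There is a law $\mu_0$ with $\mu_0\cP_T=\mu_0$ for which $t\mapsto\mu_0\cP_t$ is not constant.
\item There is a stationary law $\overline\mu\neq\pi$ with $\sup_v\int\re^{cQ_v}\,\ud\overline\mu<\infty$ for some $c>0$, and
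\[
\int Q_o\,\ud\overline\mu\geq\frac{\rho^2T}{24}.
\]
\end{enumerate}
\end{theorem}

The law $\overline\mu$ satisfies both moment conditions of Theorem~\ref{thm:unique}, so the two results differ in the geometry alone. Note that $T$ is arbitrary once $\rho$ and $h$ are fixed: load and route length do not bound the stationary mean queue length.

The mechanism behind Theorem~\ref{thm:nonunique} is as follows. A station that receives most of its customers in one burst per period acts as a gate for any thin stream passing through it. Customers of that stream who arrive while the burst is being served all leave at nearly the same time. A succession of suitably timed gates turns a steady stream into a periodic burst, and many such streams together drive a new gate. Each gate needs many others upstream, which is where exponential growth is used.

\begin{remark}[What is left open]
We do not know whether the moment conditions in Theorem~\ref{thm:unique} can be removed, or whether uniqueness holds on every network of subexponential growth. We make no attempt to estimate~$k_0$.
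\end{remark}

\subsection{Discussion and related literature}

Finite multiclass networks can be unstable although all loads are below~$1$~\cite{rs92,bramson94}. Kelly networks cannot, and Bramson~\cite{bramson96} showed, by an entropy argument, that their fluid models are stable too.

The study of stationary regimes of infinite networks, by analogy with statistical mechanics, goes back to Dobrushin; see the survey~\cite{kps}. For single-class networks on countable graphs, conditions for existence and uniqueness were given by Kel'bert, Kontsevich and Rybko~\cite{kkr}, and for general service times by Rybko and Shlosman~\cite{rsh13}. A single-class network can have many product-form stationary laws if its traffic equations have many solutions~\cite{ff}. That source of non-uniqueness is absent here, since route~$r$ has throughput $\lambda_r$ under every stationary law (Lemma~\ref{lem:identities}). Another difference is that single-class exponential networks are monotone in their queue lengths, while multiclass networks are not. We know of no earlier result that decides uniqueness for infinite multiclass Kelly networks outside light traffic.

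The closest precedents for Theorem~\ref{thm:nonunique} are violations of the Poisson hypothesis. Rybko and Shlosman~\cite{rsh08} found networks that never reach equilibrium, and Rybko, Shlosman and Vladimirov~\cite{rsv09} found persistent oscillations in a closed priority network at high load; for a positive result at low load, see~\cite{rsv14}. These works concern mean-field limits, in which the degree tends to infinity, and the two counterexamples have no product form. Our networks have bounded degree, and each of their finite subnetworks, when fed by homogeneous Poisson streams, is in product form at equilibrium.

Two of our ingredients have earlier counterparts. The comparison of entropy production in a ball with the entropy entering through its boundary is due to Holley and Stroock~\cite{hs}, who used it for stochastic Ising models in dimensions $1$ and~$2$. Lemma~\ref{lem:route} below bounds the boundary term linearly in the nearby entropy production, up to a small error, and this is why the dimension is unrestricted here. The accumulation of bursts along first-in, first-out routes, when load times route length is large, is known from worst-case analysis, where an adversary times the arrivals~\cite{clb,bbccl,bgl}. In our setting all external arrivals are homogeneous Poisson processes, and the bursts must regenerate themselves despite random service.

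\subsection{Outline of the paper}

Section~\ref{sec:tagged} constructs the process and proves two identities for the configuration seen by a moving customer. Section~\ref{sec:entropy} combines them with an entropy balance to prove Theorem~\ref{thm:unique}. Section~\ref{sec:free}, which uses only Section~\ref{sec:locality} from the earlier material, proves Theorem~\ref{thm:nonunique}.

\section{Construction and moving customers}
\label{sec:tagged}

\subsection{Locality and existence}
\label{sec:locality}

Set $c_0:=1/(\re^2\Delta\sigma^*)$.

\begin{lemma}
\label{lem:local}
Let $\Lambda$ be finite and $K\in\N$. Consider two processes that, on $\Lambda^K$, have the same initial state, clocks and external arrivals, and obey the rules of the network. They may receive different customers from stations outside~$\Lambda^K$. With probability at least $1-|\Lambda|\re^{-K}$, they agree on $\Lambda$ throughout $[0,c_0K]$.
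\end{lemma}

\begin{proof}
A station of $\Lambda^K$ can first disagree only through a customer sent from outside~$\Lambda^K$, or at a ring of a station that precedes it on a route and already disagrees. Hence disagreement in $\Lambda$ by time~$t$ requires a directed walk of $K$ steps, ending in~$\Lambda$, along which the clocks ring in succession during $[0,t]$. Each station has at most $\Delta$ predecessors. The expected number of such walks with ring times is therefore at most
\[
|\Lambda|\,\Delta^K\frac{(\sigma^*t)^K}{K!}\leq|\Lambda|\Big(\frac{\re\Delta\sigma^*t}{K}\Big)^K .
\]
Now take $t=c_0K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:existence}]
Run the network on finite sets increasing to~$V$, with no input from the other stations. By Lemma~\ref{lem:local} and the Borel--Cantelli lemma, the evolution at each station on each bounded time interval a.s.\ stabilizes. The limit obeys the rules, and is Markov. The lemma also shows that, for a bounded function $f$ of finitely many coordinates, $\cP_tf$ is a uniform limit of functions of finitely many coordinates. Thus $\eta\mapsto\cP_t(\eta,\cdot)$ is weakly continuous.

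Finally, keep only the finitely many routes that meet~$\Lambda^K$. By Kelly's theorem this network has a stationary law whose marginal on $\Lambda^K$ is that of~$\pi$. So, for $t\leq c_0K$, the marginals of $\pi\cP_t$ and $\pi$ on $\Lambda$ are within $|\Lambda|\re^{-K}$ in total variation. Let $K\to\infty$.
\end{proof}

\subsection{The configuration seen by a moving customer}

Fix a stationary law~$\mu$. A \emph{link} is a pair $e=(r,j)$ with $0\leq j\leq|r|$. It leads out of $r_j$ and into $r_{j+1}$, where $r_0$ and $r_{|r|+1}$ stand for the outside world. Write $\lambda_e:=\lambda_r$. Define $\alpha_{(r,0)}:=\mu$ and, for $j\geq1$,
\[
\alpha_{(r,j)}(E):=\frac{\sigma_{r_j}}{\lambda_r}\,\mu\big(\text{the head of }\eta_{r_j}\text{ is }r\text{, and deleting it gives a configuration in }E\big).
\]
In the stationary process, $\lambda_e\alpha_e(E)$ is the rate at which customers cross~$e$ while the other customers form a configuration in~$E$. For $j<|r|$, define similarly
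\[
\beta_{(r,j)}(E):=\frac{\sigma_{r_{j+1}}}{\lambda_r}\,\mu\big(\text{the tail of }\eta_{r_{j+1}}\text{ is }r\text{, and deleting it gives a configuration in }E\big).
\]
If $e=(r,j)$ leads into a station~$v$, write $\nu^{+e}$ for the image of a measure $\nu$ under the map that appends $r$ to the tail of~$\eta_v$. Then
\begin{equation}
\label{eq:mu-split}
\mu=\mu(\,\cdot\,;Q_v=0)+\sum_{e\text{ into }v}\frac{\lambda_e}{\sigma_v}\,\beta_e^{+e}.
\end{equation}
We compare $\mu$ with
\begin{equation}
\label{eq:gamma}
\gamma_v:=\mu(\,\cdot\,;Q_v=0)+\sum_{e\text{ into }v}\frac{\lambda_e}{\sigma_v}\,\alpha_e^{+e}.
\end{equation}

Let $W_v$ be the following Markov kernel. From a configuration with $n$ customers at~$v$, run the network and stop \emph{just before} the $(n+1)$th ring of the clock at~$v$. The next lemma is the key to Theorem~\ref{thm:unique}.

\begin{lemma}
\label{lem:identities}
For every route $r$, every $1\leq j\leq|r|$ and every station~$v$,
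\begin{equation}
\label{eq:identities}
\alpha_{(r,j)}=\alpha_{(r,j-1)}W_{r_j},\qquad\text{and}\qquad \mu=\gamma_vW_v .
\end{equation}
In particular, all the $\alpha_e$ and $\gamma_v$ are probability measures.
\end{lemma}

\begin{proof}
Realize the stationary process for all times in~$\R$, with the clocks and external arrivals after any time independent of the past. The probability that some customer stays at $v$ throughout $[-t,0]$ is at most the probability that $Q_v(-t)$ exceeds the number of rings in $(-t,0]$. This tends to~$0$ as $t\to\infty$. So a.s.\ every customer served at $v$ arrived there at a finite time.

We use the following observation twice. Suppose that events of some kind occur at stopping times, each with a configuration attached, and have intensity measure $\ud t\,\nu(\ud\xi)$. Suppose that, given the past, each event produces one later event, whose delay and configuration have a joint law that depends only on~$\xi$, the configuration having law $W_v(\xi,\cdot)$. Then, by Fubini's theorem and invariance of Lebesgue measure, the later events have intensity measure $\ud t\,(\nu W_v)(\ud\xi)$.

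Let $v=r_j$. A customer that crosses $(r,j-1)$ and finds $n$ others at~$v$ leaves $v$ at the $(n+1)$th ring. Until that ring, the other customers move exactly as they would in its absence. Attach to each crossing the configuration of the other customers. The observation gives $\lambda_r\alpha_{(r,j)}=\lambda_r\alpha_{(r,j-1)}W_v$.

For the second identity, call a ring at $v$ \emph{wasted} if $v$ is empty. Consider the arrivals at $v$ together with the wasted rings, and attach to each the full configuration just afterwards. By~\eqref{eq:gamma}, these events have intensity $\sigma_v\gamma_v$. They are in bijection with the rings at~$v$: match an arrival with the ring that serves that customer, and a wasted ring with itself. If an event leaves $n$ customers at~$v$, then the $(n+1)$th subsequent ring is the successor of the matched ring. Each ring is the successor of exactly one ring, and the configurations just before the rings have intensity~$\sigma_v\mu$. Hence $\sigma_v\gamma_vW_v=\sigma_v\mu$.
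\end{proof}

\section{Relative entropy and uniqueness}
\label{sec:entropy}

In this section $\mu$ is a stationary law under which every $Q_v$ has finite mean. The letter $C$ denotes constants that depend only on the constants in (A$_0$) and~(A$_1$).

For finite $\Lambda$, write $\nu^\Lambda$ for the marginal on $\Lambda$ of a finite measure~$\nu$, and define
\begin{align*}
H_\Lambda(\nu,\nu')^2&:=\sum_\xi\Big(\sqrt{\nu^\Lambda(\xi)}-\sqrt{\nu'^\Lambda(\xi)}\Big)^2,\\
\Psi_\Lambda(\nu\mid\nu')&:=\sum_\xi\Big(\nu^\Lambda(\xi)\log\frac{\nu^\Lambda(\xi)}{\nu'^\Lambda(\xi)}-\nu^\Lambda(\xi)+\nu'^\Lambda(\xi)\Big).
\end{align*}
The Hellinger distance satisfies the triangle inequality and does not increase under Markov kernels; in particular, $H_\Lambda$ is non-decreasing in~$\Lambda$. Its square is at most the $\ell^1$ distance. Comparing $x\log x-x+1$ with $(\sqrt x-1)^2$ shows that $H_\Lambda^2\leq\Psi_\Lambda$. It also shows that $\Psi_\Lambda\leq C(b)H_\Lambda^2$ whenever $\nu^\Lambda\leq b\,\nu'^\Lambda$, with $C(b)$ depending only on~$b$.

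For $v\in\Lambda$, set $X_v(\Lambda):=H_\Lambda(\mu,\gamma_v)^2\leq2$. The terms in~\eqref{eq:mu-split} live on disjoint sets of words at~$v$, and likewise in~\eqref{eq:gamma}, so
\begin{equation}
\label{eq:X}
X_v(\Lambda)=\sum_{e\text{ into }v}\frac{\lambda_e}{\sigma_v}\,H_\Lambda(\alpha_e,\beta_e)^2 .
\end{equation}

\subsection{Entropy balance}

Let $\partial\Lambda$ be the set of links that lead from a station outside $\Lambda$ into a station of~$\Lambda$.

\begin{lemma}
\label{lem:balance}
For every finite $\Lambda$,
\[
\sum_{v\in\Lambda}X_v(\Lambda)\leq C\sum_{e\in\partial\Lambda}H_\Lambda(\alpha_e,\mu)^2 .
\]
\end{lemma}

\begin{proof}
Sums over $e$ in this proof run over the links with at least one end in~$\Lambda$. Let $e=(r,j)$, and let $\xi$ be a configuration on~$\Lambda$. If $r_j\in\Lambda$, let $\xi_-$ be $\xi$ with $r$ inserted at the head of~$r_j$, and put $\hat\alpha_e:=\alpha_e$; otherwise put $\xi_-:=\xi$ and $\hat\alpha_e:=\mu$. If $r_{j+1}\in\Lambda$, let $\xi_+$ be $\xi$ with $r$ appended at the tail of~$r_{j+1}$, and put $\hat\beta_e:=\beta_e$; otherwise put $\xi_+:=\xi$ and $\hat\beta_e:=\mu$. With $f:=\mu^\Lambda/\pi^\Lambda$, formula~\eqref{eq:pi} gives
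\[
\hat\alpha_e^\Lambda(\xi)=\pi^\Lambda(\xi)f(\xi_-),\qquad\text{and}\qquad\hat\beta_e^\Lambda(\xi)=\pi^\Lambda(\xi)f(\xi_+).
\]

In the stationary process, crossings of $e$ take the state of $\Lambda$ from $\xi_-$ to $\xi_+$ at rate $\lambda_e\alpha_e^\Lambda(\xi)$. The total rate into any state $\zeta$ equals the total rate out of it, which is at most $C|\Lambda|\mu^\Lambda(\zeta)$. Also $\sum_\zeta\mu^\Lambda(\zeta)|\log f(\zeta)|<\infty$, because
\[
0\leq-\sum_\zeta\mu^\Lambda(\zeta)\log\mu^\Lambda(\zeta)\leq-\sum_\zeta\mu^\Lambda(\zeta)\log\pi^\Lambda(\zeta)<\infty
\]
when the mean queue lengths are finite. We may therefore multiply the balance equation at $\zeta$ by $\log f(\zeta)$ and sum, to obtain
\begin{equation}
\label{eq:log-balance}
\sum_e\lambda_e\sum_\xi\alpha_e^\Lambda(\xi)\log\frac{\hat\alpha_e^\Lambda(\xi)}{\hat\beta_e^\Lambda(\xi)}=0 .
\end{equation}

Next, write $|\nu|$ for total mass. For each $v\in\Lambda$,
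\[
\sum_{e\text{ into }v}\lambda_e|\beta_e|=\sigma_v\,\mu(Q_v>0)=\sum_{e\text{ out of }v}\lambda_e|\alpha_e| ,
\]
and each route enters $\Lambda$ as many times as it leaves. Hence $\sum_e\lambda_e(|\hat\beta_e|-|\hat\alpha_e|)=0$. Together with~\eqref{eq:log-balance}, this gives
\[
\sum_e\lambda_e\Psi_\Lambda(\alpha_e\mid\hat\beta_e)=\sum_e\lambda_e\Psi_\Lambda(\alpha_e\mid\hat\alpha_e)=\sum_{e\in\partial\Lambda}\lambda_e\Psi_\Lambda(\alpha_e\mid\mu).
\]
By~\eqref{eq:X}, the left-hand side is at least $\sigma_*\sum_{v\in\Lambda}X_v(\Lambda)$. For $e\in\partial\Lambda$, the customer deleted in the definition of $\alpha_e$ lies outside~$\Lambda$, so $\alpha_e^\Lambda\leq(\sigma^*/\lambda_*)\mu^\Lambda$. Thus $\Psi_\Lambda(\alpha_e\mid\mu)\leq CH_\Lambda(\alpha_e,\mu)^2$, and the result follows.
\end{proof}

\subsection{An estimate along a route}

Set $c_1:=\min(1,\sigma_*c_0/4)$, and
\[
\chi(K):=\sup_v\mu(Q_v\geq c_1K-1),\qquad\varepsilon(\Lambda,K):=\chi(K)+|\Lambda|\re^{-c_1K}.
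\]

\begin{lemma}
\label{lem:route}
Let $\Lambda$ be finite, $K\in\N$, and $r_1,\dots,r_j\in\Lambda$. Then
\[
H_\Lambda(\alpha_{(r,j)},\mu)^2\leq C\sum_{i=1}^jX_{r_i}(\Lambda^{hK})+C\varepsilon(\Lambda^{hK},K).
\]
\end{lemma}

\begin{proof}
Let $v=r_j$, and let $\nu$ be either $\alpha_{(r,j-1)}$ or~$\gamma_v$. From their definitions, $\nu(Q_v\geq c_1K)\leq C\chi(K)$. A Poisson variable of mean $z$ is at most $z/4$ with probability at most $\re^{-z/4}$. So, starting from~$\nu$, the ring at which $W_v$ stops comes after time $c_0K$ with probability at most $C\chi(K)+\re^{-c_1K}$.

Let $W_v'$ be defined like~$W_v$, but for the network on $\Lambda^K$ with no input from other stations. By Lemma~\ref{lem:local}, the marginals of $\nu W_v$ and $\nu W_v'$ on $\Lambda$ are within $C\varepsilon(\Lambda,K)$ in~$\ell^1$. Since $W_v'$ reads only the coordinates in~$\Lambda^K$, Lemma~\ref{lem:identities} yields
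\begin{align*}
H_\Lambda(\alpha_{(r,j)},\mu)&=H_\Lambda(\alpha_{(r,j-1)}W_v,\gamma_vW_v)\\
&\leq H_{\Lambda^K}(\alpha_{(r,j-1)},\gamma_v)+C\varepsilon(\Lambda,K)^{1/2}\\
&\leq H_{\Lambda^K}(\alpha_{(r,j-1)},\mu)+X_v(\Lambda^K)^{1/2}+C\varepsilon(\Lambda,K)^{1/2}.
\end{align*}
Apply this $j\leq h$ times, recall that $\alpha_{(r,0)}=\mu$, and square.
\end{proof}

\subsection{Proof of uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Fix a finite set $B_0$ of stations, and write $B_n:=B_0^n$ and $D_n:=\sum_{v\in B_n}X_v(B_n)$. Let $K\in\N$ and $L:=h(K+2)$. Take $m\geq0$ and $n:=m+h$.

If $(r,j)\in\partial B_n$, then $r_j$ is at distance $n+1$ from~$B_0$, so $r_1,\dots,r_j\in B_{n+h}\setminus B_m$. Each station arises in this way from at most $h\Delta$ links, and $|\partial B_n|\leq\Delta|B_n|$. Apply Lemma~\ref{lem:balance} with $\Lambda=B_n$, and then Lemma~\ref{lem:route} with $\Lambda=B_{n+h}$. Since $B_{n+h}^{hK}=B_{m+L}$, we get
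\[
D_m\leq D_n\leq C\sum_{v\in B_{n+h}\setminus B_m}X_v(B_{m+L})+C|B_{m+L}|\,\varepsilon(B_{m+L},K).
\]
As $X_v(\Lambda)$ is non-decreasing in~$\Lambda$, the sum on the right is at most $D_{m+L}-D_m$. Hence, with $z:=C/(1+C)<1$, which does not depend on $m$ or~$K$,
\[
D_m\leq zD_{m+L}+z|B_{m+L}|\,\varepsilon(B_{m+L},K).
\]
Under either hypothesis $D_m\leq2|B_m|$ grows subexponentially, so iteration gives
\begin{equation}
\label{eq:iterate}
D_0\leq\sum_{i\geq1}z^i|B_{iL}|\big(\chi(K)+|B_{iL}|\re^{-c_1K}\big).
\end{equation}

In case (i), $\chi(K)=O(K^{-p})$, and the right-hand side of~\eqref{eq:iterate} is $O(K^{d-p}+K^{2d}\re^{-c_1K})$. In case (ii), $\chi(K)=O(\re^{-c_2K})$ for some $c_2\in(0,c_1]$. For each $\delta>0$ we have $|B_{iL}|\leq C_\delta\re^{\delta\sqrt{iL}}\leq C_\delta\re^{\delta(i+L)}$, and $L\leq3hK$. If $z\re^{2\delta}<1$ and $6h\delta<c_2$, the right-hand side of~\eqref{eq:iterate} decays exponentially in~$K$. In both cases, letting $K\to\infty$ shows that $D_0=0$.

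Since $B_0$ was arbitrary, $\gamma_v=\mu$ for all~$v$. Now~\eqref{eq:identities} and induction along each route give $\alpha_e=\mu$ for every link, and~\eqref{eq:X} gives $\beta_e=\mu$ for every link into a station. In other words, for finite $\Lambda$ and $v\in\Lambda$, appending $r$ to $\eta_v$ multiplies $\mu^\Lambda$ by $\lambda_r/\sigma_v$. So $\mu^\Lambda$ is proportional to $\pi^\Lambda$, and hence equal to it.
\end{proof}

\section{Periodic evolutions on free groups}
\label{sec:free}

Fix $\rho\in(0,1/10]$, $M:=\lceil3/\rho\rceil$ and $h:=50M$. We choose first a large period $T\geq64$, and then a large~$k$; in particular we assume that $\lambda T\leq1$. Put $\theta:=T^{-1/2}$.

\subsection{Truncated networks}

Direct each edge of the Cayley tree from $x$ to $xg_{i,j}$. The routes of $\cN(k,h,\rho)$ are directed paths, and each edge belongs to exactly one of them. The \emph{parent route} of a station $v\neq o$ is the route containing the first edge on the path from $v$ to~$o$. The other routes through~$v$, and all routes through~$o$, are \emph{child routes}. The station $o$ has generation~$0$. If $v$ has generation~$n$, the other stations on its child routes are its \emph{children} and have generation $n+1$. We count $v$ among its own descendants.

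The truncated network $\cN_n$ consists of the stations of generation at most~$n$, and the child routes of the stations of generation less than~$n$. Each child route of a station $v$ of generation~$n$ is replaced by a \emph{stub}. This is an independent Poisson stream of customers, labelled by that route, who are served at $v$ and then leave. The intensity of a stub may be any bounded $T$-periodic function with integral $\lambda T$ over a period.

We run $\cN_n$ for all times in~$\R$. As there are no directed cycles, we can treat the stations one at a time, each after those upstream of it. Let $A(s,t]$ and $S(s,t]$ count the arrivals and the rings at a station during $(s,t]$. Following Loynes~\cite{loynes}, set
\[
Q(t):=\sup_{s\leq t}\big(A(s,t]-S(s,t]\big),
\]
and let the word at time $t$ list the last $Q(t)$ arrivals. We shall see that $Q(t)$ is finite. The resulting process obeys the rules of~$\cN_n$, its state at time $t$ is a function of the randomness up to time~$t$, and its law is invariant under time shifts by~$T$.

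Call the arrivals at a station along one route or stub a \emph{flow}. Influence travels only along directed edges, and the graph is a tree. So the $kh$ flows into a station are independent of each other and of its clock. The flow into $v$ along a child route is affected only by stubs at descendants of the stations preceding $v$ on that route.

A customer added to a station at time $t$ would leave at time
\[
U(t):=\inf\{u>t:S(s,u]>A(s,t]\text{ for all }s\leq t\},
\]
which is the $(Q(t)+1)$th ring after~$t$. This is non-decreasing in $t$ and in the set of arrivals. If $m$ is the mean measure of~$A$, its deterministic counterpart is
\[
\bU(t):=\sup_{s\leq t}\big(s+m(s,t]\big).
\]
In what follows $m$ is $T$-periodic, with bounded density and mass at most $\rho T$ per period. So the supremum is attained with $s\in[t-T,t]$, and $0\leq\bU(t)-t\leq\rho T$.

\subsection{Estimates that are uniform in the truncation}

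\begin{definition}[Regular flow]
A flow $F$ is \emph{regular} if its mean measure $m_F$ is $T$-periodic, has bounded density and mass $\lambda T$ per period, and
\begin{equation}
\label{eq:regular}
\log\IE\,\re^{yF(s,t]}\leq(\re^y-1)\,m_F(s,t]+\lambda\Big(1+\frac{t-s}T\Big)
\end{equation}
both for $y=\theta$ and all $s<t$, and for $y=-\theta$ and $0<t-s\leq T$.
\end{definition}

Stubs and external arrivals, being Poisson, are regular.

\begin{lemma}
\label{lem:station}
Suppose that $A$ is a sum of at most $kh$ independent regular flows, independent of~$S$. Then, for all $t\in\R$ and $x\geq0$,
\begin{equation}
\label{eq:station}
\IP\big(|U(t)-\bU(t)|>x\big)\leq\re^7T\re^{-\theta x/2}.
\end{equation}
\end{lemma}

\begin{proof}
Since $kh\lambda\leq1$, the sum $A$ satisfies~\eqref{eq:regular} with $m$ in place of $m_F$ and with error term $1+(t-s)/T$. We use $\re^\theta-1\leq\theta+\theta^2$ and $1-\re^{-\theta}\geq\theta-\theta^2/2\geq\theta/2$. Write $q:=\bU(t)-t$.

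If $U(t)>u:=\bU(t)+x$, then $A(t-n-1,t]\geq S(t-n,u]$ for some integer $n\geq0$. Put $m_n:=m(t-n-1,t]$. By Markov's inequality, the logarithm of the probability of the $n$th event is at most
\[
(\re^\theta-1)m_n+1+\frac{n+1}T-(1-\re^{-\theta})(n+q+x)\leq\theta(m_n-n-q)+\frac{2n}T+2-\frac{\theta x}2 ,
\]
where we used $m_n\leq\rho(n+1+T)$ and $q\leq\rho T$. We always have $m_n-n-q\leq1$, and for $n\geq T$ we have $m_n-n-q\leq-n/2$. Thus the bound is at most $5-\theta x/2$ for $n<T$. Since $T\geq64$, it is at most $2-\theta n/4-\theta x/2$ for $n\geq T$. Summing over $n$ gives $\IP(U(t)>\bU(t)+x)\leq\re^6T\re^{-\theta x/2}$.

For the other direction, we may assume that $u:=\bU(t)-x>t$. Choose $s\in[t-T,t]$ attaining $\bU(t)$, and write $b:=m(s,t]\leq T$, so that $u-s=b-x$. If $U(t)\leq u$, then $S(s,u]>A(s,t]$. This has probability at most
\[
\exp\big((\theta+\theta^2)(b-x)-(\theta-\theta^2/2)b+2\big)\leq\re^{4-\theta x}.
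\]
Adding the two bounds proves~\eqref{eq:station}.
\end{proof}

Since $Q(t)<S(t,U(t)]$, the lemma implies that $Q(t)$ is finite and that, for $x\geq T$,
\begin{equation}
\label{eq:tail}
\IP(Q(t)>4x)\leq\re^7T\re^{-\theta(x-T)/2}+\re^{-x}.
\end{equation}

To study the flows along a route $r$ of~$\cN_n$, add to it a \emph{test customer} entering at a given time~$t_0$, and let $t_i$ be the time at which this customer leaves~$r_i$. The Mecke formula says that, for a Poisson process $N$ of rate $\lambda$ and $g\geq0$, we have $\IE\sum_{t\in N}g(t,N)=\lambda\int\IE\,g(t,N+\delta_t)\,\ud t$; see~\cite[Theorem~4.1]{lp}. So the flow $F$ of route $r$ out of $r_j$ has mean measure
\begin{equation}
\label{eq:mecke}
m_F(I)=\lambda\int_\R\IP(t_j\in I)\,\ud t_0 .
\end{equation}

Let $U_i$ be the function $U$ at $r_i$ in the system without the test customer. Let $U_i^0$ be the same function computed after deleting route~$r$ from the arrivals at~$r_i$. We claim that
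\begin{equation}
\label{eq:sandwich}
U_i^0(t_{i-1})\leq t_i\leq U_i(t_{i-1}).
\end{equation}
Indeed, the only directed path from $r_1$ to $r_i$ runs along~$r$, so the test customer does not affect the other flows into~$r_i$. Nor does it affect the customers of route $r$ who entered before it, since they stay ahead of it. Those who entered later stay behind it. Hence the arrivals at $r_i$ ahead of the test customer form a subset of the original arrivals up to time $t_{i-1}$, and include all those of the other routes. This proves~\eqref{eq:sandwich}.

\begin{lemma}
\label{lem:regular}
There exists $k_0=k_0(\rho,T)$ such that, for $k\geq k_0$, for every $n$ and every choice of stubs, all flows in $\cN_n$ are regular.
\end{lemma}

\begin{proof}
We use induction along the directed edges. Let $F$ be the flow of route $r$ out of~$r_j$, and suppose that all flows into $r_1,\dots,r_j$ are regular. By~\eqref{eq:sandwich} and monotonicity of the~$U_i$, if $t_j-t_0>x$ then $U_i(t_0+(i-1)x/h)>t_0+ix/h$ for some $i\leq j$. So Lemma~\ref{lem:station} gives
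\begin{equation}
\label{eq:delay}
\IP(t_j-t_0>x)\leq\Gamma\re^{-cx}\quad\text{for all }t_0\in\R\text{ and }x\geq0,
\end{equation}
where $\Gamma:=h\re^7T\re^{\theta T/2}$ and $c:=\theta/(2h)$ do not depend on $k$, $n$ or the stubs. The law of $t_j-t_0$ is $T$-periodic in~$t_0$. Thus~\eqref{eq:mecke} shows that $m_F$ is periodic with mass $\lambda T$ per period. Its density is at most~$1$, because departures occur only at rings.

Let $\ell:=2T(T+\Gamma/c)$. For $s\leq t$, let $Y(s,t)$ count the customers of route~$r$ who entered by time $t$ and had not left $r_j$ by time~$s$. Then $F(s,t]\leq Y(s,t)$. By~\eqref{eq:delay} and the Mecke formula, the expected number of those who entered before $s-x$ is at most $\lambda(\Gamma/c)\re^{-cx}$. If there are none, then $Y(s,t)$ is at most the number of entries during $[s-x,t]$. Suppose that $t-s\leq\ell$. Taking $x=i\lambda^{-1/4}$, we find that, for integers $i\geq2$,
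\[
\IP(Y(s,t)\geq i)\leq\big(\re(\lambda^{3/4}+\lambda\ell)\big)^i+\lambda(\Gamma/c)\exp(-ci\lambda^{-1/4}).
\]
Multiplying by $\re^i$ and summing gives $\IE[\re^{Y(s,t)};Y(s,t)\geq2]=o(\lambda)$ as $\lambda\to0$, at a rate that depends only on $\rho$ and~$T$. Choose $k_0$ so that this expectation is at most $\lambda$ for $k\geq k_0$.

For $|y|\leq1$ and an integer $Z\geq0$, the quantity $\re^{yZ}-1-(\re^y-1)Z$ vanishes if $Z\leq1$, and is at most $\re^Z$ otherwise. Hence, for any integer-valued $Z$ with $0\leq Z\leq Y(s,t)$,
\begin{equation}
\label{eq:nearly-poisson}
\log\IE\,\re^{yZ}\leq(\re^y-1)\,\IE Z+\lambda .
\end{equation}
With $Z=F(s,t]$, this proves~\eqref{eq:regular} for $t-s\leq\ell$.

For $t-s>\ell$, note that $Y(s,t)$ is the sum of $Y(s,s)$ and an independent Poisson variable of mean $\lambda(t-s)\leq m_F(s,t]+\lambda T$. Also $\IE Y(s,s)\leq\lambda\Gamma/c$. Applying~\eqref{eq:nearly-poisson} to $Y(s,s)$, we obtain
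\[
\log\IE\,\re^{\theta F(s,t]}\leq(\re^\theta-1)\,m_F(s,t]+2\lambda(T+\Gamma/c)+\lambda ,
\]
which implies~\eqref{eq:regular} by the choice of~$\ell$.
\end{proof}

From now on $k\geq k_0$. Thus~\eqref{eq:station} and~\eqref{eq:tail} hold at every station of every~$\cN_n$, and~\eqref{eq:station} remains true if one flow is deleted.

\subsection{Gates}

Set $a:=\rho T/40$, so that a station receives on average $40a$ customers per period. Put
\[
\varepsilon_T:=\re^7T\re^{-\theta(a-1)/2}.
\]
Since $\theta a=\rho\sqrt T/40$, we may assume that $T$ is so large that $a\geq1$ and $2h\varepsilon_T\leq1/50$.

\begin{definition}[Gate]
Let $m^0$ be the total mean measure of the flows into $v$ along its child routes or stubs. We say that $v$ is a \emph{gate with phase} $\phi\in\R$ if $m^0(\phi,\phi+8a]\geq36a$.
\end{definition}

Let $\bU^0$ be the function $\bU$ computed from~$m^0$. For a gate with phase~$\phi$, we have
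\begin{align}
\label{eq:G1}
\bU^0(\phi+t)&\geq\phi+36a, &&\text{for }t\geq8a;\\
\label{eq:G2}
\bU^0(\phi+t)&\leq\phi+\max(48a,\,t+4a), &&\text{for }8a\leq t\leq T;\\
\label{eq:G3}
\bU^0(\phi+36a)&\leq\bU^0(\phi+8a)+4a .
\end{align}
To check these, take $\phi=0$ and note that $m^0(8a,T]\leq4a$. The choice $s=0$ gives~\eqref{eq:G1}. For~\eqref{eq:G2}, let $t-T\leq s\leq t$. Then $s+m^0(s,t]$ is at most $48a$ if $s\leq8a$, and at most $t+4a$ otherwise. For~\eqref{eq:G3}, the quantity $s+m^0(s,36a]$ is at most $\bU^0(8a)+4a$ if $s\leq8a$. Otherwise it is at most $40a$, and $40a\leq\bU^0(8a)+4a$ by~\eqref{eq:G1}.

Restoring the parent route increases $\bU^0$ by at most $\lambda T\leq1$. Write $U^0$ for the function $U$ computed without the parent route. By~\eqref{eq:station}, for each fixed~$t$,
\begin{equation}
\label{eq:gate-error}
\IP\big(U^0(t)<\bU^0(t)-a\big)\leq\varepsilon_T,\qquad\text{and}\qquad\IP\big(U(t)>\bU^0(t)+a\big)\leq\varepsilon_T .
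\end{equation}

The next lemma says that a succession of gates gathers a steady stream into a burst.

\begin{lemma}
\label{lem:capture}
Let $r$ be a child route of $v=r_{N+1}$ in $\cN_n$, where $N\geq M$. Suppose that $r_i$ is a gate with phase $\phi_i:=20ai$, for each $1\leq i\leq N$. Then the flow $F$ of route $r$ into~$v$ satisfies $m_F(J)\geq0.96\,\lambda T$ for some interval $J$ of length~$6a$.
\end{lemma}

\begin{proof}
Note that $r$ is the parent route of each of $r_1,\dots,r_N$. Put $y_i:=\max(36a,\,T-15a(i-1))$, so that $36a\leq y_i\leq T=y_1$. Since $15a(M-1)\geq T$, we have $y_N=36a$. By~\eqref{eq:gate-error}, with probability at least $1-2h\varepsilon_T$ we have, for all $i\leq N$,
\begin{equation}
\label{eq:good}
U_i^0(\phi_i+8a)\geq\bU_i^0(\phi_i+8a)-a,\qquad\text{and}\qquad U_i(\phi_i+y_i)\leq\bU_i^0(\phi_i+y_i)+a .
\end{equation}

Consider a test customer with $t_0\in[\phi_1+8a,\phi_1+T]$. We claim that, on the event~\eqref{eq:good},
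\[
\phi_i+8a\leq t_{i-1}\leq\phi_i+y_i,\quad\text{for }1\leq i\leq N .
\]
This holds for $i=1$. If it holds for some $i<N$, then~\eqref{eq:sandwich}, \eqref{eq:G1} and~\eqref{eq:G2} give $t_i\geq\phi_i+35a\geq\phi_{i+1}+8a$, and
\[
t_i\leq\phi_i+\max(49a,\,y_i+5a)=\phi_{i+1}+\max(29a,\,y_i-15a)\leq\phi_{i+1}+y_{i+1}.
\]
This proves the claim. At the last gate, \eqref{eq:sandwich}, \eqref{eq:good} and~\eqref{eq:G3} show that $t_N$ lies in the deterministic interval
\[
J:=\big[\bU_N^0(\phi_N+8a)-a,\ \bU_N^0(\phi_N+8a)+5a\big].
\]
By~\eqref{eq:mecke}, $m_F(J)\geq\lambda(T-8a)(1-2h\varepsilon_T)$. Since $8a/T=\rho/5\leq1/50$, this is at least $0.96\,\lambda T$.
\end{proof}

\begin{proposition}[Gates reproduce themselves]
\label{prop:gates}
For every station $v$ of $\cN_n$ and every $\phi\in\R$, the stubs at the descendants of $v$ can be chosen so that $v$ is a gate with phase~$\phi$.
\end{proposition}

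\begin{proof}
We use downward induction on the generation of~$v$. In generation~$n$, let all the stubs at $v$ have intensity supported on $(\phi,\phi+8a]+T\Z$. There are at least $kh-1$ of them, so $v$ is a gate.

Now suppose that $v$ has generation less than~$n$. Consider a child route $r$ on which $v$ is preceded by $N\geq M$ stations. These stations are children of~$v$, and distinct children of $v$ have disjoint sets of descendants. By the induction hypothesis, we can make them gates with the phases in Lemma~\ref{lem:capture}. The clocks and external arrivals are homogeneous in time. So shifting all the stubs at the descendants of $r_1,\dots,r_N$ by a common amount shifts the law of the flow into~$v$ by that amount. We may thus arrange that $J\subset(\phi,\phi+8a]$.

Do this for each such route; there are at least $k(h-M)-1$ of them. Choose any remaining stubs arbitrarily. Since $M/h=1/50$ and $kh\geq100$,
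\[
m^0(\phi,\phi+8a]\geq0.96\,\lambda T\big(k(h-M)-1\big)\geq0.96\times0.97\,\rho T\geq36a .\qedhere
\]
\end{proof}

\subsection{Proof of non-uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:nonunique}]
For each $n$, choose the stubs of $\cN_n$ so that $o$ is a gate with phase~$0$. Let $\mu_t^n$ be the law of the configuration at time~$t$, with the stations outside $\cN_n$ declared empty.

The station $o$ has no parent route. For $t\in[8a,16a]$, \eqref{eq:G1} and~\eqref{eq:gate-error} give $U(t)\geq t+19a$ with probability at least $1-\varepsilon_T$, and in that case $Q_o(t)\geq S(t,t+18a]$. By periodicity and~\eqref{eq:G2} at $t=T$, we have $\bU(0)\leq4a$. So $Q_o(0)\leq S(0,5a]$ with probability at least $1-\varepsilon_T$. The weak law of large numbers for $S$ now shows that, if $T$ is large enough, then for all~$n$,
\begin{equation}
\label{eq:oscillation}
\mu_0^n(Q_o\geq10a)\leq\frac1{10},\qquad\text{and}\qquad\mu_t^n(Q_o\geq10a)\geq\frac9{10}\ \text{ for }t\in[8a,16a].
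\end{equation}

Each station has finitely many words of any given length, so the sequence $(\mu_0^n)$ is tight by~\eqref{eq:tail}. Pass to a subsequence along which $\mu_0^n$ converges weakly to some~$\mu_0$, and set $\mu_t:=\mu_0\cP_t$. For any finite $\Lambda$ and any $K$, the stations of $\Lambda^K$ have generation less than $n$ once $n$ is large. They then obey the same rules in $\cN_n$ as in the infinite network. By Lemma~\ref{lem:local} and Proposition~\ref{prop:existence}, it follows that $\mu_t^n\to\mu_t$ weakly for every $t\geq0$.

Since $\mu_T^n=\mu_0^n$, we have $\mu_T=\mu_0$. The bounds~\eqref{eq:tail} and~\eqref{eq:oscillation} pass to the limit, so $t\mapsto\mu_t$ is not constant. This proves~(i).

For (ii), let $\overline\mu:=T^{-1}\int_0^T\mu_t\,\ud t$. This law is stationary, by periodicity. By~\eqref{eq:tail}, its queue lengths have a uniformly bounded exponential moment. By~\eqref{eq:oscillation},
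\[
\int Q_o\,\ud\overline\mu\geq10a\cdot\frac9{10}\cdot\frac{8a}T\geq\frac{\rho^2T}{24}.
\]
For large $T$ this exceeds $\rho/(1-\rho)$, and so $\overline\mu\neq\pi$.
\end{proof}

\end{document}
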